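\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\uJ}{\underline{\mathcal J}}
\newcommand{\cJwh}{\widehat{\mathcal J}}
\newcommand{\Xwh}{\widehat{X}}
\newcommand{\Zwh}{\widehat{Z}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\wpair}[2]{\langle #1\wedge #2\rangle}
\newcommand{\dn}{d^{\nabla}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

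\title[Generalized Complex Mirror Pairs]{Integrability and Existence of Generalized Complex Mirror Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Bassat constructed mirror pairs of generalized almost complex structures on dual vector bundles and dual torus bundles. For a flat connection he expressed their integrability by one equation on the base. In this paper we extend his criterion to arbitrary connections and find exactly when both partners are integrable. On torus bundles we solve the equation in terms of affine structures on the base and an obstruction in third cohomology. We then study existence over closed manifolds. Let $N$ be closed and simply connected of dimension $d\geq 1$, and let $k\geq d+4$. We show that $N\times \bT^k$ is the base of a semi-flat generalized complex structure of type $s$ if and only if $N$ is stably parallelizable and $0<s<d+k$. Thus every type occurs except the symplectic and the complex one. We also show that over an arbitrary closed base integrability can be achieved after replacing the base by a torus bundle over it, and that a product with a torus does not always suffice.
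\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

In the picture of Strominger, Yau and Zaslow \cite{SYZ}, a symplectic manifold and its complex mirror are fibered in dual tori over one base. When there are no singular fibers the base is an integral affine manifold, and this is a severe restriction. For instance, a closed integral affine manifold with abelian fundamental group is aspherical \cite{FGH}. Ben-Bassat \cite{BB} extended the construction to the generalized complex structures of Hitchin and Gualtieri \cite{Hit,Gua}. His main theorem says that a semi-flat structure on a torus bundle is integrable if and only if certain Courant brackets on the base vanish, and it follows that the mirror of an integrable structure is integrable \cite[Theorem 1.1, Corollary 1.2]{BB}. He proves the same for a vector bundle with a flat connection. In this paper we remove the flatness assumption, solve the integrability equation on torus bundles, and find out how much it restricts the base.

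Let $V$ be a rank $n$ vector bundle on an $n$-manifold $M$, with a connection $\nabla$ of curvature $R$, and put $W=V\oplus V^\vee$. The structures considered in \cite{BB} correspond to pairs $(K,\tau)$. Here $K\subseteq W$ is a Lagrangian sub-bundle, and $\tau$ is a $W$-valued one-form which maps $T_M$ isomorphically onto a Lagrangian complement of $K$ (see Lemma \ref{lem:pairs}). Such a pair gives a generalized almost complex structure $\cJ$ on $\tot(V)$ and its mirror $\cJwh$ on $\tot(V^\vee)$. Theorem \ref{thm:int} decides the integrability of each of them, and it gives the following.

\begin{thm} (\ref{cor:both})
For an arbitrary connection, $\cJ$ and $\cJwh$ are both integrable if and only if $K$ is parallel, $\dn\tau$ takes values in $K$, and
\[
\wpair{\dn\tau}{\tau}=0,\qquad R|_K=0,\qquad R\wedge\tau=0 .
\]
These conditions force $\nabla$ to be flat when $\cJ$ or $\cJwh$ has type zero, and for no other pair of types.
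\end{thm}

\begin{thm} (\ref{thm:class})
Let $Z=V/\Lambda$ be a torus bundle over $M$. Consider pairs $(K,\theta)$, where $K\subseteq W$ is a flat Lagrangian sub-bundle and $\theta:T_M\to W/K$ is an isomorphism which is closed as a one-form. Each has a class $o(K,\theta)\in H^3(M,\bR)$. The semi-flat generalized complex structures on $Z$, up to closed $B$-fields pulled back from $M$, are in bijection with the pairs for which $o(K,\theta)=0$.
\end{thm}

So $M$ is always affine. However, $K$ need not be rational with respect to the lattice, and so the affine structure need not be integral. Our main result shows how much room this leaves. We say that $M$ is a \emph{base of type $s$} if some torus bundle over $M$ has a semi-flat generalized complex structure of type $s$. Symplectic structures have type $0$ and complex structures have type $n$.

\begin{thm}\label{thm:introexist} (\ref{thm:exist})
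Let $N$ be a closed manifold of dimension $d\geq1$, let $k\geq d+4$, and put $n=d+k$. If $N$ is stably parallelizable and $0<s<n$, then $N\times\bT^k$ is a base of type $s$. If $N$ is simply connected, both conditions are also necessary.
\end{thm}

In particular, for every finitely presented group $G$ there is a compact mirror pair over a base with fundamental group $G\times\bZ^8$. One might hope that the integrability equation never restricts the base, once torus factors are allowed. This is true for twisted products and false for ordinary ones.

\begin{thm} (\ref{thm:stable})
If a closed manifold $M$ is the base of a semi-flat generalized almost complex structure, then some torus bundle over $M$ is the base of an integrable one. On the other hand, there is such an $M$ for which no product $M\times\bT^k$ is the base of an integrable one.
\end{thm}

The mirror statement of \cite{BB} was generalized by Cavalcanti and Gualtieri \cite{CG} to all invariant structures on principal torus bundles with flux, and by Baraglia \cite{Bar} to torus bundles with monodromy. These results transport a given structure to the dual side. They do not address existence, and they do not apply to a curved connection, which has no parallel frames to translate by. For structures of complex type on $\tot(T_M)$, our criterion is the theorem of Dombrowski \cite{Dom}. Cort\'es and David \cite{CD} wrote the integrability conditions on transitive Courant algebroids in terms of data like $(K,\tau)$, and obtained local normal forms for compact semisimple fibers. For flat $\nabla$, the computation in section \ref{s:int} is the abelian counterpart of theirs. The curvature conditions and the global results are our contribution.

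The proof of Theorem \ref{thm:introexist} borrows two ideas. Transversals to linear abelian actions were used by Meersseman \cite{Mee} to build compact complex manifolds; for affine manifolds with abelian holonomy see Benoist \cite{Ben}. Units of number fields were used as monodromy by Oeljeklaus and Toma \cite{OT}. We do not claim that $d+4$ is the least possible value of $k$, and we do not classify the closed bases of a fixed dimension.

The definitions that we need from \cite{BB,Gua} are collected in \S\ref{s:notation}.

\section{Notation and basic definitions}\label{s:notation}

Manifolds are smooth and connected, and $\bT^k=\bR^k/\bZ^k$. For a vector bundle $V$ we use the pairing
\[
\pair{v+\alpha}{v'+\alpha'}=\alpha(v')+\alpha'(v)
\]
on $V\oplus V^\vee$, which is a constant multiple of the one in \cite{BB}. A sub-bundle is \emph{Lagrangian} if it equals its own orthogonal. For forms with values in $V\oplus V^\vee$, the wedge product followed by the pairing is written $\wpair{\cdot}{\cdot}$. An \emph{affine structure} on $M$ is a flat torsion-free connection on $T_M$. It is \emph{integral} if its holonomy preserves a lattice.

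A generalized almost complex structure on $X$ is an orthogonal complex structure on $T_X\oplus T_X^\vee$. Let $L$ be its $(+i)$ eigenbundle. The \emph{type} at a point is the complex dimension of $L\cap(T_X^\vee\otimes\bC)$. The structure is \emph{integrable} if $L$ is closed under the bracket
\[
[Y+\xi,Y'+\xi']=[Y,Y']+\mathcal L_Y\xi'-\iota_{Y'}d\xi,
\]
which agrees with the Courant bracket on sections of $L$. The expression $\cN(e_1,e_2,e_3)=\pair{[e_1,e_2]}{e_3}$ is a totally skew tensor on $L$, and integrability means that $\cN=0$ \cite{Gua}. The \emph{$B$-field transform} by a two-form $B$ is $Y+\xi\mapsto Y+\xi+\iota_YB$.

\subsection{Lifted structures and their mirrors}
Let $V$ be a rank $n$ bundle with a connection $\nabla$ on an $n$-manifold $M$. Put
\[
W=V\oplus V^\vee,\qquad E=T_M\oplus W\oplus T_M^\vee .
\]
The induced connection on $W$ preserves the pairing and the two summands. We write $\dn$ for its exterior derivative and $R$ for its curvature.

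Let $\pi:X=\tot(V)\to M$ be the projection, $y$ the tautological section of $\pi^*V$, and $D=(\pi^*\nabla)y$ the connection form. The \emph{lift}
\[
Y+(v+\alpha)+\xi\ \longmapsto\ Y^h+v+\alpha\circ D+\pi^*\xi
\]
is an isometry $\pi^*E\cong T_X\oplus T_X^\vee$. Here $Y^h$ is the horizontal lift and $v$ is regarded as a vertical vector. Exchanging $V$ and $V^\vee$, we can also lift $E$ to $\Xwh=\tot(V^\vee)$. Hence an orthogonal complex structure $\uJ$ on $E$ gives a generalized almost complex structure $\cJ$ on $X$ and its \emph{mirror} $\cJwh$ on $\Xwh$. Following \cite{BB}, we call them \emph{adapted} if $\uJ(W)=T_M\oplus T_M^\vee$.

\begin{lem}\label{lem:pairs}
The formulas $K=\uJ(T_M^\vee)$ and $\tau=-\uJ|_{T_M}$ give a bijection between adapted structures and pairs $(K,\tau)$, where $K\subseteq W$ is Lagrangian and $\tau$ maps $T_M$ isomorphically onto a Lagrangian complement of $K$. The $(+i)$ eigenbundle of $\uJ$ is spanned by the elements
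\[
\sigma(Y)=Y+i\tau(Y),\qquad \kappa(u)=u-i\pair{u}{\tau}\qquad (Y\in T_M,\ u\in K).
\]
The type of $\cJ$ is $\dim(K\cap V^\vee)$ and the type of $\cJwh$ is $\dim(K\cap V)$. Adapted structures exist if and only if $T_M\cong V$ as vector bundles.
\end{lem}

\pf{Proof.}
An adapted $\uJ$ is the same as an isometry $T_M\oplus T_M^\vee\to W$. Such an isometry is determined by its restriction to $T_M$ and the image of $T_M^\vee$, and every pair $(K,\tau)$ occurs. The eigenbundle is spanned by the elements $e-i\uJ e$ with $e\in T_M\oplus K$, and $\pair{\uJ u}{Y}=\pair{u}{\tau(Y)}$. This gives $\sigma$ and $\kappa$. An element $\sigma(Y)+\kappa(u)$ lifts to a covector on $X$ exactly when $Y=0$ and $u\in V^\vee\otimes\bC$, and similarly on $\Xwh$.

A maximal positive definite sub-bundle of $W$ projects isomorphically to $V$, and one of $T_M\oplus T_M^\vee$ projects isomorphically to $T_M$. So an isometry gives $T_M\cong V$. Conversely, given an isomorphism $\tau:T_M\to V$, take $K=V^\vee$.
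\epf

At a point, $K$ is specified by its projection to $V$ together with a skew form on that projection, whose kernel is $K\cap V$. So the possible pairs of types $(s,\hat s)$ are those for which $n-s-\hat s$ is even and non-negative.

\subsection{Torus bundles}
By a \emph{torus bundle} we mean a quotient $Z=V/\Lambda$ of a vector bundle by a bundle of full lattices. Its dual is $\Zwh=V^\vee/\Lambda^\vee$. There is a unique flat connection on $V$ for which the sections of $\Lambda$ are parallel. When $V$ has rank $n=\dim M$, the adapted structures for this connection descend to $Z$ and $\Zwh$. They are the \emph{semi-flat} generalized almost complex structures of \cite{BB}.

\section{Integrability for an arbitrary connection}\label{s:int}

In this section $\nabla$ is any connection on $V$, and $\cJ$, $\cJwh$ are the adapted structures given by a pair $(K,\tau)$.

\begin{thm}\label{thm:int}
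The structure $\cJ$ is integrable if and only if
\begin{enumerate}[\rm (a)]
\item $K$ is preserved by $\nabla$;
\item $\dn\tau$ takes values in $K$;
\item $\wpair{\dn\tau}{\tau}=0$;
\item $R$ maps $V$ into $K$, and the three-form $R\wedge\tau$ takes values in $V$.
\end{enumerate}
The structure $\cJwh$ is integrable if and only if the same conditions hold with $V^\vee$ in place of $V$ in {\rm (d)}.
\end{thm}

Notice that (a) makes both types constant.

\begin{cor}\label{cor:both}
Both $\cJ$ and $\cJwh$ are integrable if and only if {\rm (a)}, {\rm (b)} and {\rm (c)} hold, $R|_K=0$, and $R\wedge\tau=0$. If in addition one of the two types is zero, then $\nabla$ is flat. Every other possible pair of types is realized by an integrable mirror pair with $R\neq0$.
\end{cor}

\pf{Proof of Theorem \ref{thm:int}.}
The covariant exterior derivative of $D$ is $Ry$. Hence, for sections $Y,Y'$ of $T_M$, $v,v'$ of $V$ and $\alpha$ of $V^\vee$, we have on $X$
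\begin{gather*}
[Y^h,Y'^h]=[Y,Y']^h-R(Y,Y')y,\qquad [Y^h,v]=\nabla_Yv,\qquad [v,v']=0,\\
d(\alpha\circ D)=\nabla\alpha\wedge D+\alpha(Ry).
\end{gather*}
Fix a point $y\in X$ and put $F=-Ry$. By these formulas, the bracket of the lifts of two sections $Y+w+\xi$ and $Y'+w'+\xi'$ of $E$ is, at $y$, the lift of
\begin{equation}\label{e:bracket}
\begin{split}
&[Y,Y']+\bigl(\nabla_Yw'-\nabla_{Y'}w+F(Y,Y')\bigr)\\
&\quad+\bigl(\mathcal L_Y\xi'-\iota_{Y'}d\xi+\pair{\nabla w}{w'}-\pair{\iota_YF}{w'}+\pair{\iota_{Y'}F}{w}\bigr).
\end{split}
\end{equation}

We evaluate $\cN$ on the generators of Lemma \ref{lem:pairs}. By \eqref{e:bracket}, $[\kappa(u),\kappa(u')]$ is the one-form $\pair{\nabla u}{u'}$. So $\cN$ vanishes on three elements $\kappa(u)$, and
\begin{equation}\label{e:N1}
\cN(\kappa(u),\kappa(u'),\sigma(Y))=\pair{\nabla_Yu}{u'}.
\end{equation}
Next let $Y_1,Y_2,Y_3$ be coordinate vector fields, and write $\tau_a=\tau(Y_a)$ and $\sigma_a=\sigma(Y_a)$. Then
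\[
[\sigma_1,\sigma_2]=(i\dn\tau+F)(Y_1,Y_2)-\pair{\nabla\tau_1}{\tau_2}-i\pair{\iota_{Y_1}F}{\tau_2}+i\pair{\iota_{Y_2}F}{\tau_1},
\]
and therefore
\begin{equation}\label{e:N2}
\cN(\sigma_1,\sigma_2,\kappa(u))=\pair{(i\dn\tau+F)(Y_1,Y_2)}{u}.
\end{equation}
Put $t_{abc}=\pair{\nabla_{Y_a}\tau_b}{\tau_c}$. This is skew in $b$ and $c$, because the image of $\tau$ is isotropic. The real part of $\cN(\sigma_1,\sigma_2,\sigma_3)$ is $-(t_{123}-t_{213}+t_{312})=-(t_{123}+t_{231}+t_{312})$, and we find
\begin{equation}\label{e:N3}
\cN(\sigma_1,\sigma_2,\sigma_3)=\Bigl(-\tfrac12\wpair{\dn\tau}{\tau}+i\wpair{F}{\tau}\Bigr)(Y_1,Y_2,Y_3).
\end{equation}

The structure $\cJ$ is integrable if and only if \eqref{e:N1}, \eqref{e:N2} and \eqref{e:N3} vanish at every $y$. Since $K=K^\perp$, the vanishing of \eqref{e:N1} is (a). The imaginary part of \eqref{e:N2} gives (b), and the real part of \eqref{e:N3} gives (c). The two remaining parts give (d), because $\wpair{F}{\tau}=\pair{y}{R\wedge\tau}$ and $V=V^\perp$. The argument for $\cJwh$ is the same with $y\in V^\vee$.
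\epf

\pf{Proof of Corollary \ref{cor:both}.}
The two versions of (d) together say that $R(W)\subseteq K$ and $R\wedge\tau=0$. Since $R$ is skew, the first of these is equivalent to $R|_K=0$. It also gives $R(V)\subseteq K\cap V$ and $R(V^\vee)\subseteq K\cap V^\vee$. So $\nabla$ is flat if either intersection is zero. The examples needed for the last claim are given in \S\ref{ss:curved}.
\epf

\section{Solving the equation on a torus bundle}\label{s:class}

In this section $Z=V/\Lambda$ is a torus bundle of rank $n$ over $M$. Here $R=0$, so condition (d) is empty.

\begin{defin}
An \emph{affine polarization} is a pair $(K,\theta)$, where $K\subseteq W$ is a flat Lagrangian sub-bundle and $\theta:T_M\to W/K$ is an isomorphism with $\dn\theta=0$. An \emph{isotropic lift} of $\theta$ is a map $\tau:T_M\to W$ with isotropic image which reduces to $\theta$ modulo $K$.
\end{defin}

\begin{thm}\label{thm:class}
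Let $(K,\theta)$ be an affine polarization and $\tau$ an isotropic lift of $\theta$. The form $\wpair{\dn\tau}{\tau}$ is closed, and its class $o(K,\theta)\in H^3(M,\bR)$ does not depend on $\tau$. The assignment $(K,\tau)\mapsto(K,\tau\bmod K)$ maps the semi-flat generalized complex structures on $Z$ onto the affine polarizations with $o(K,\theta)=0$. The closed two-forms on $M$ act simply transitively on each fiber of this map by $B$-field transforms.
\end{thm}

These data are symmetric in $V$ and $V^\vee$, so they also classify the structures on $\Zwh$, and the mirror transformation is the identity on them.

\pf{Proof.}
Conditions (a) and (b) say exactly that $(K,\tau\bmod K)$ is an affine polarization. Conversely, fix $(K,\theta)$. Isotropic lifts exist because $K$ has a Lagrangian complement. For any of them $\dn\tau$ takes values in $K$, and so $d\wpair{\dn\tau}{\tau}=\wpair{\dn\tau}{\dn\tau}=0$.

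The other isotropic lifts are the forms $\tau+\mu$, where $\mu$ takes values in $K$ and $b(Y,Y')=\pair{\mu(Y)}{\tau(Y')}$ is skew. Every two-form $b$ arises from a unique $\mu$, and $\wpair{\mu}{\tau}=2b$. The forms $\mu$, $\dn\mu$ and $\dn\tau$ all take values in $K$. Hence
\[
\wpair{\dn(\tau+\mu)}{(\tau+\mu)}=\wpair{\dn\tau}{\tau}+\wpair{\dn\mu}{\tau}=\wpair{\dn\tau}{\tau}+2\,db .
\]
So the class is well defined, and it vanishes if and only if some lift satisfies (c). The lifts which do so are permuted simply transitively by the closed forms $b$.

Finally, replacing $\tau$ by $\tau+\mu$ does not change $\kappa$, and it replaces $\sigma(Y)$ by $\sigma(Y)-\iota_Yb+i\kappa(\mu(Y))$. On the eigenbundle this is the $B$-field transform by the pullback of $-b$.
\epf

\begin{cor}\label{cor:affine}
The base of a semi-flat generalized complex structure is an affine manifold. If the type is $0$ or $n$, the affine structure is integral.
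\end{cor}

\pf{Proof.}
The flat connection of $W/K$, moved to $T_M$ by $\theta$, has torsion $\theta^{-1}\dn\theta=0$. In type $0$ we have $K\cap V^\vee=0$, so $W/K\cong V^\vee$ as flat bundles. In type $n$ we have $K=V^\vee$, so $W/K\cong V$.
\epf

\section{Mirror pairs over closed manifolds}\label{s:exist}

In this section we prove the existence theorem.

\begin{thm}\label{thm:exist}
Let $N$ be a closed manifold of dimension $d\geq1$, let $M=N\times\bT^k$, and put $n=d+k$.
\begin{enumerate}[\rm (i)]
\item Suppose that $N$ is stably parallelizable, $k\geq d+4$ and $0<s<n$. Then there is a torus bundle $Z\to M$, pulled back from $\bT^k$, with a semi-flat generalized complex structure of type $s$ whose mirror has type $n-s$.
\item Suppose that $N$ is simply connected and that $M$ is a base of type $s$. Then $N$ is stably parallelizable and $0<s<n$.
\end{enumerate}
\end{thm}

We first describe a class of solutions of the integrability equation, and then fit $N$ into it.

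\subsection{Diagonal models and units}

\begin{defin}
A \emph{diagonal model} of a closed $d$-manifold $N$, with $k$ parameters, consists of smooth functions $f_1,\dots,f_n$ on $N$ and linear forms $\lambda_1,\dots,\lambda_n$ on $\bR^k$, where $n=d+k$, such that
\[
\Psi:N\times\bR^k\to\bR^n,\qquad \Psi_j(x,t)=e^{\lambda_j(t)}f_j(x)
\]
is a local diffeomorphism. We call the $\lambda_j$ the \emph{weights}.
\end{defin}

It is enough to check the condition along $t=0$. Since $N$ is compact, the condition survives a small change of the weights. It also survives multiplying all the weights by the same non-zero constant.

\begin{prop}\label{prop:units}
Suppose that $N$ has a diagonal model with $k$ parameters, and that $\sum_j\nu_j\lambda_j=0$ for some signs $\nu_j=\pm1$. Let $s$ be the number of positive signs. Then some torus bundle over $N\times\bT^k$, pulled back from $\bT^k$, has a semi-flat generalized complex structure of type $s$ whose mirror has type $n-s$.
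\end{prop}

\pf{Proof.}
Choose a totally real number field of degree $n$, with real embeddings $\chi_1,\dots,\chi_n$. They send its ring of integers to a lattice $\Lambda_0\subseteq\bR^n$. By Dirichlet's unit theorem, the vectors $(\log\chi_j(u))_j$, for $u$ a totally positive unit, form a full lattice $\Gamma$ in the hyperplane $\{\sum_j y_j=0\}$.

The linear map $(\nu_j\lambda_j)_j:\bR^k\to\bR^n$ takes values in this hyperplane. Perturb it so that it sends the standard basis into the rational span of $\Gamma$, and then multiply it by a common denominator. We still have a diagonal model, and now $\bZ^k$ is sent into $\Gamma$. For $\gamma\in\bZ^k$ the matrix
\[
A_\gamma=\operatorname{diag}\bigl(e^{\nu_1\lambda_1(\gamma)},\dots,e^{\nu_n\lambda_n(\gamma)}\bigr)
\]
is multiplication by a unit, so it preserves $\Lambda_0$. Let $V$ be the quotient of $N\times\bR^k\times\bR^n$ by the action $\gamma\cdot(x,t,y)=(x,t+\gamma,A_\gamma y)$. It is a flat bundle over $N\times\bT^k$, and $\Lambda_0$ defines a bundle of lattices $\Lambda\subseteq V$.

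Let $e_j$ be the standard basis of $\bR^n$ and $e^j$ the dual basis. Put $(w_j,w_j')=(e_j,e^j)$ if $\nu_j=1$, and $(w_j,w'_j)=(e^j,e_j)$ if $\nu_j=-1$. The $w'_j$ span a flat Lagrangian sub-bundle $K\subseteq W$, and the $w_j$ span a flat Lagrangian complement $K'$. For either sign, $\gamma$ multiplies $w_j$ by $e^{\lambda_j(\gamma)}$. Hence $\sum_j\Psi_jw_j$ descends to a section of $K'$.

Let $\tau=\sum_jd\Psi_j\otimes w_j$ be the covariant derivative of this section. It is an isomorphism onto $K'$, because $\Psi$ is a local diffeomorphism. Since $\dn\tau=0$, Theorem \ref{thm:int} shows that $(K,\tau)$ is integrable. The types are $\dim(K\cap V^\vee)=s$ and $\dim(K\cap V)=n-s$.
\epf

\subsection{Transversals to a periodic vector field}
The next lemma puts a hypersurface in the position of a rounded staircase.

\begin{lem}\label{lem:stair}
Let $N$ be a closed stably parallelizable manifold of dimension $m-1\geq1$. Then there is an immersion $g:N\to\bR^m$ such that the vector
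\[
\bigl(\sin\pi g_1(x),\dots,\sin\pi g_m(x)\bigr)
\]
lies outside $dg(T_xN)$ for every $x\in N$.
\end{lem}

\pf{Proof.}
The bundle $T_N\oplus\bR$ is stably trivial and has rank greater than $\dim N$, so it is trivial. By Hirsch's theorem \cite{Hir}, $N$ then immerses in $\bR^m$ with trivial normal bundle. This gives a local diffeomorphism $x=(x_1,\dots,x_m):N\times\bR\to\bR^m$. Write $\partial_i=\partial/\partial x_i$, let $\rho:N\times\bR\to\bR$ be the projection, and put $C=N\times[-2,2]$.

Choose $\delta>0$ with $\max_i|\partial_i\rho|>\delta$ on $C$. Let $\psi$ be a smooth odd function which vanishes on $[-\delta,\delta]$ and is positive on $(\delta,\infty)$. The vector field
\[
Y=\sum_i\psi(\partial_i\rho)\,\partial_i
\]
satisfies $Y\rho>0$ on $C$. Next choose $\varepsilon>0$ so small that each $z\in C$ has a neighborhood $U_z$ which $x$ identifies with the open cube of half-width $3\varepsilon$ about $x(z)$. We also require that on $U_z$ the function $\rho$ varies by less than $1$, and each $\partial_i\rho$ by less than $\delta$. Put
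\[
\zeta=\sum_i\sin(\pi x_i/\varepsilon)\,\partial_i .
\]
It suffices to find a hypersurface in $C$ which is diffeomorphic to $N$ and transverse to $\zeta$. The restriction of $x/\varepsilon$ to it is then the required $g$.

For an integer $r$, let $I_r=\{r\}$ if $r$ is even and $I_r=[r-1,r+1]$ if $r$ is odd. For $p\in\bZ^m$ let $Q_p=\varepsilon\,(I_{p_1}\times\dots\times I_{p_m})$. Fix a smooth function $\beta$ supported in $[-1,1]$, with $\beta'>0$ on $(-1,0)$ and $\beta(t)+\beta(t-1)=1$ on $[0,1]$. Define $h:C\to\bR$ by
\[
h(z)=\sum_{p\in\bZ^m}c_p\prod_{j}\beta\bigl(x_j(z)/\varepsilon-p_j\bigr),\qquad
c_p=\begin{cases}\phantom{-}1&\text{if }\max_{Q_p}\rho>0,\\-1&\text{otherwise.}\end{cases}
\]
Near $z$, only those $p$ with $|x_j(z)/\varepsilon-p_j|\leq1$ for all $j$ contribute, and for them we regard $Q_p$ as a subset of $U_z$. This subset does not change when $z$ moves slightly, so $h$ is smooth. We have $h=1$ where $\rho\geq1$ and $h=-1$ where $\rho\leq-1$. With $r=\lfloor x_i/\varepsilon\rfloor$,
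\begin{equation}\label{e:dh}
\partial_ih=\varepsilon^{-1}\beta'(x_i/\varepsilon-r-1)\sum_{p:\,p_i=r}(c_{p+e_i}-c_p)\prod_{j\neq i}\beta(x_j/\varepsilon-p_j).
\end{equation}
The factor $\beta'$ here is non-negative, and it is positive unless $x_i/\varepsilon$ is an integer.

We claim first that $\zeta h>0$ wherever $h=0$. If $r$ is even, then $Q_p\subseteq Q_{p+e_i}$ for $p_i=r$. In this case $c_{p+e_i}-c_p\geq0$ and $\sin(\pi x_i/\varepsilon)\geq0$. If $r$ is odd, both inequalities are reversed. So every term which \eqref{e:dh} contributes to $\zeta h$ is non-negative. Now suppose that $h(z)=0$. The points $p$ which have non-zero weight in $h(z)$ are the vertices of a cube, and $c_p$ takes both values on them. So it takes both values on some edge $\{p,p+e_i\}$ of that cube. Then $x_i(z)/\varepsilon$ is not an integer, and the corresponding term is positive.

We claim next that $Yh\geq0$ on $C$. If $\partial_i\rho(z)>\delta$, then $\rho$ increases with $x_i$ on $U_z$. Its maximum on $Q_p$ is therefore attained where $x_i/\varepsilon$ is the right endpoint of $I_{p_i}$. That endpoint is a non-decreasing function of $p_i$. Hence $c_{p+e_i}\geq c_p$, and $\partial_ih(z)\geq0$. Using left endpoints, we see in the same way that $\partial_ih(z)\leq0$ if $\partial_i\rho(z)<-\delta$. In the remaining case $\psi(\partial_i\rho(z))=0$. This proves the claim.

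For $\eta>0$ put $h_\eta=h+\eta\rho$, so that $Yh_\eta>0$ on $C$. Every trajectory of $Y$ in $C$ runs from $N\times\{-2\}$ to $N\times\{2\}$, and it meets $\Sigma=\{h_\eta=0\}$ exactly once, transversally. So $\Sigma$ is a smooth hypersurface diffeomorphic to $N$. On $\Sigma$ we have $|h|\leq2\eta$. By the first claim and compactness, $\zeta h_\eta>0$ on $\Sigma$ when $\eta$ is small.
\epf

\pf{Proof of Theorem \ref{thm:exist}.}
(i) Put $m=d+1$ and take $g$ from Lemma \ref{lem:stair}. With parameters $t_0,t_1,\dots,t_m$, consider the map to $(\bR^2)^m$ whose $i$-th component is
\[
\bigl(e^{t_i-t_0}\cos(\pi g_i/2),\ e^{t_i+t_0}\sin(\pi g_i/2)\bigr).
\]
At $t=0$ the polar angle in the $i$-th plane is $\varphi_i=\pi g_i/2$. The derivatives in $t_1,\dots,t_m$ span the radial directions. The derivative in $t_0$ has angular components $\sin2\varphi_i=\sin\pi g_i$. By the lemma, this vector and the derivatives along $N$ span the angular directions. So we have a diagonal model of $N$ with $d+2$ parameters.

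We can add a parameter $t$ to any model by adding the component $e^t$. Since $k-2\geq d+2$, there is a model $\Psi$ of $N$ with $k-2$ parameters and weights $\lambda_1,\dots,\lambda_{n-2}$. Because $0<s<n$, we can choose signs $\nu_1,\dots,\nu_n$, exactly $s$ of them positive, with $\nu_{n-1}=-1$ and $\nu_n=1$. Put $\ell=-\sum_{j\leq n-2}\nu_j\lambda_j$. With a new angle $\varphi$ and a new parameter $t'$, the map
\[
(x,\varphi,t,t')\longmapsto\bigl(\Psi(x,t),\ e^{t'}\cos\varphi,\ e^{t'+\ell(t)}\sin\varphi\bigr)
\]
has a block triangular differential with invertible diagonal blocks. It is therefore a diagonal model of $N\times S^1$ with $k-1$ parameters. Its weights satisfy
\[
\sum_{j=1}^n\nu_j\lambda_j=-\ell-t'+(t'+\ell)=0 .
\]
Proposition \ref{prop:units} now gives the required structure over $N\times S^1\times\bT^{k-1}$.

(ii) By Lemma \ref{lem:pairs}, $T_M$ is isomorphic to the flat bundle $V$, which is trivial over the simply connected manifold $N$. So $N$ is stably parallelizable. Suppose that $s=0$ or $s=n$. By Corollary \ref{cor:affine}, $M$ or a double cover of it is affine with a parallel volume form. Fried, Goldman and Hirsch \cite{FGH} proved that a closed affine manifold with nilpotent affine holonomy and a parallel volume form is complete, that is, its universal cover is the affine space $\bR^n$. Here $\pi_1(M)=\bZ^k$ is abelian, and the universal cover $N\times\bR^k$ is not contractible. This is a contradiction.
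\epf

\begin{rem}
The manifolds $Z$ and $\Zwh$ in (i) are products of $N$ with compact solvmanifolds. If $b_1(N)=b_2(N)=0$, their second cohomology is pulled back from the solvmanifolds. In that case neither partner has any symplectic form.
\end{rem}

\section{From almost complex to complex}\label{s:stable}

In this section we compare the bases of semi-flat generalized almost complex structures with the bases of integrable ones. We make no assumption on the fundamental group.

\begin{thm}\label{thm:stable}
\begin{enumerate}[\rm (i)]
\item Let a closed manifold $M$ be the base of a semi-flat generalized almost complex structure. Then there is a torus bundle $M'\to M$ whose total space is a base of every type $s$ with $0<s<\dim M'$.
\item There is a closed $4$-manifold $N$ such that $N\times\bT^k$ is the base of a semi-flat generalized almost complex structure for every $k\geq3$, and of an integrable one for no $k$.
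\end{enumerate}
\end{thm}

\pf{Proof.}
(i) Let $Z=V/\Lambda$ be the given torus bundle, so that $T_M\cong V$. The real Pontryagin classes of the flat bundle $V$ vanish. Since the Pontryagin character is a rational isomorphism, the class of $V$ in $\widetilde{KO}(M)$ is torsion. So $V^{\oplus q}$ is stably trivial for some $q\geq1$. Let $P$ be the fiber product of $q-1$ copies of $Z$ over $M$. Its tangent bundle is the pullback of $T_M\oplus V^{\oplus(q-1)}\cong V^{\oplus q}$, so $P$ is stably parallelizable. By Theorem \ref{thm:exist} we can take $M'=P\times\bT^k$ with $k$ large.

(ii) Let $G$ be the alternating group $A_7$, and let $V_0$ denote the flat bundles associated to its permutation representation on $\bZ^7\subseteq\bR^7$. The element $(12)(34)$ has exactly two eigenvalues $-1$. Restricting to the subgroup which it generates, we see that $w_2(V_0)\neq0$ in $H^2(G,\bZ/2)$.

Build a compact oriented $5$-manifold $H$ with $\pi_1(H)=G$ from handles of index at most $2$. Changing the framing of a $2$-handle by the generator of $\pi_1(SO(3))$ changes the value of the cocycle $w_2(T_H)$ on that handle. So we can arrange that $w_2(T_H)=w_2(V_0)$. Oriented bundles on a $2$-complex are stably classified by $w_2$, so $T_H$ and $V_0$ are stably isomorphic.

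Let $N=\partial H$. Since $H$ is obtained from a collar of $N$ by attaching handles of index at least $3$, we have $\pi_1(N)=G$. The map $H^2(G,\bZ/2)\to H^2(N,\bZ/2)$ is injective, so $w_2(N)\neq0$. The bundles $T_N\oplus\bR^3$ and $V_0$ are stably isomorphic and have rank greater than $4$, so they are isomorphic. Hence for $k\geq3$ the tangent bundle of $N\times\bT^k$ is isomorphic to $V_0\oplus\bR^{k-3}$. Lemma \ref{lem:pairs} gives a semi-flat generalized almost complex structure.

Now suppose that $N\times\bT^k$ is the base of an integrable structure. By Corollary \ref{cor:affine} it is affine. So there is a local diffeomorphism
\[
\operatorname{dev}:\widetilde N\times\bR^k\to\bR^{4+k},
\]
equivariant for an affine action of $G\times\bZ^k$. Choose the origin to be fixed by $G$. The action of $G$ is not trivial, since otherwise $T_N\oplus\bR^k$ would be trivial. Let $U\subseteq\bR^{4+k}$ be a non-trivial irreducible summand. Every non-trivial representation of $A_7$ has dimension at least $6$, so $\dim U\geq6$.

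The simple factor of the group algebra $\bR[G]$ which acts on $U$ is an algebra of $l\times l$ real, complex or quaternionic matrices. Let $\mathfrak k$ be the corresponding Lie algebra $\mathfrak{so}(l)$, $\mathfrak{su}(l)$ or $\mathfrak{sp}(l)$ inside this factor. It is compact and semisimple, and its group is transitive on the unit sphere of $U$. Through $\bR[G]$ it acts on $\bR^{4+k}$ by linear vector fields. These span at least $5$ dimensions at every point with a non-zero component in $U$, and so on a dense set.

Each element of $\bZ^k$ acts by a map $y\mapsto Ay+b$, where $A$ commutes with $G$ and $b$ is fixed by $G$. So $\mathfrak k$ commutes with $A$ and annihilates $b$, and the vector fields are invariant under $\bZ^k$. We pull them back by $\operatorname{dev}$ and descend them to the closed manifold $\widetilde N\times\bT^k$. There they generate an action of a compact connected semisimple group, whose orbits have dimension at least $5$ on a dense set.

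We finish with an argument of the kind used by Burghelea and Schultz \cite{BS}. Average the forms $dt_1,\dots,dt_k$ of $\bT^k$ to obtain invariant closed forms $a_1,\dots,a_k$ in the same cohomology classes. For $Y\in\mathfrak k$ the function $a_i(Y)$ is constant, by Cartan's formula. Since $a_i$ is closed, it then vanishes on $[\mathfrak k,\mathfrak k]=\mathfrak k$. The product $a_1\wedge\dots\wedge a_k$ is non-zero in cohomology, so it is non-zero on some open set. On that set the orbits have dimension at most $4$. This is a contradiction.
\epf

\section{Examples}\label{s:examples}

\subsection{Mirror pairs with curvature}\label{ss:curved}
On $M=\bR^2$ let $V$ have a frame $e_1,e_2$, and for any one-form $a$ put $\nabla e_1=a\otimes e_2$ and $\nabla e_2=0$. Then $\nabla e^1=0$ and $\nabla e^2=-a\otimes e^1$. Take
\[
K=\operatorname{span}(e_2,e^1),\qquad \tau=dx_1\otimes e_1+dx_2\otimes e^2 .
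\]
The bundle $K$ has a parallel frame, $\dn\tau$ takes values in $K$, and all three-forms on $M$ vanish. So $\cJ$ and $\cJwh$ are both integrable, of type $1$, while $R\neq0$ whenever $da\neq0$. Let $(s,\hat s)$ be any possible pair of positive types in dimension $n$. The product of this example with a constant structure of types $(s-1,\hat s-1)$ over $\bR^{n-2}$ realizes it. This completes the proof of Corollary \ref{cor:both}.

\subsection{A non-zero obstruction}
On $M=\bT^3$ let $V$ have a frame with $\nabla e_1=dx_3\otimes e_2$ and $\nabla e_2=\nabla e_3=0$. The local flat sections $e_1-x_3e_2$, $e_2$, $e_3$ span a bundle of lattices. Take
\[
K=\operatorname{span}(e^1,e_2,e^3),\qquad\tau=dx_1\otimes e_1+dx_2\otimes e^2+dx_3\otimes e_3 .
\]
Then $K$ is flat, and $\dn\tau=dx_2\wedge dx_3\otimes e^1-dx_1\wedge dx_3\otimes e_2$ takes values in $K$. However, $\wpair{\dn\tau}{\tau}=2\,dx_1\wedge dx_2\wedge dx_3$. So this affine polarization does not come from any semi-flat generalized complex structure.

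\subsection{Spheres and fundamental groups}
For $n\geq2$, the inclusion $S^{n-1}\subseteq\bR^n$ with weights $\lambda_j(t)=a_jt$, $a_j>0$, is a diagonal model with one parameter. For any signs $\nu_j$ which are not all equal, we can choose the $a_j$ so that $\sum_j\nu_ja_j=0$. By Proposition \ref{prop:units}, $S^{n-1}\times S^1$ is a base of every type $0<s<n$. For $n=3$ this gives a mirror pair of closed six-manifolds, of types $1$ and $2$, over $S^2\times S^1$.

Finally, let $G$ be any finitely presented group. The handlebody construction of section \ref{s:stable}, with $w_2=0$, gives a closed stably parallelizable $4$-manifold $N$ with $\pi_1(N)=G$. By Theorem \ref{thm:exist}, $N\times\bT^8$ is a base of each of the types $1,\dots,11$.

\end{document}
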